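\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,url}
\usepackage{fullpage}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\demi}{{\textstyle\frac12}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\nint}[1]{\lfloor #1\rceil}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Reel}{Re}
\DeclareMathOperator{\pv}{p.v.}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[Omitted values on the critical line]{Omitted values of Euler products on the critical line and Ramachandra's density problem}
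\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The values $\zeta(1/2+it)$ are conjectured to be dense in $\Cc$. We show that the corresponding statement is false in the Selberg class, even for functions which satisfy the Riemann Hypothesis and Selberg's central limit theorem. Given a compact subset of the open right half-plane, we construct such a function which omits this set on the entire critical line. It has a tempered polynomial Euler product, its coefficients at primes are $1+O(p^{-1/2+\eps})$, and its logarithm on the critical line is at bounded distance from $\log\zeta$ in mean square. It also violates the analogues of the mod-Gaussian conjecture and of Selberg's conjecture on $a$-points. In contrast, we prove the analogue of the density conjecture for Dirichlet characters modulo powers of $X$ over every fixed finite field.
\end{abstract}

\maketitle

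\section{Introduction}

By a classical theorem of Bohr and Courant, the curve $t\mapsto\zeta(\sigma+it)$ is dense in $\Cc$ when $1/2<\sigma\leq 1$. Garunk\v{s}tis and Steuding~\cite{gs} showed that the Riemann Hypothesis makes this false for $\sigma<1/2$. Ramachandra asked what happens for $\sigma=1/2$ (see~\cite[11.13]{titchmarsh}). The question is unanswered; see~\cite{endo} for a recent account.

The reason to expect density is probabilistic. For $t$ uniformly distributed in $[T,2T]$, Selberg~\cite{selberg} proved that
\begin{equation}\label{eq-clt}
\frac{\log\zeta(\demi+it)}{\sqrt{\demi\log\log T}}
\end{equation}
converges in law to a standard Gaussian vector in $\Rr^2$. This says nothing about a fixed disc. However, Kowalski and Nikeghbali~\cite{kn} showed that a uniform version of the Keating--Snaith conjecture~\cite{ks} for imaginary moments, that is, of mod-Gaussian convergence, would make the curve spend a proportion $\gg 1/\log\log T$ of its time in each disc. The hypothesis was weakened by Delbaen, Kowalski and Nikeghbali~\cite{dkn}.

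The heuristic behind these conjectures is built from the Euler product, the functional equation, and the location of the zeros on the critical line. The last ingredient is now available: a formally verified proof of the Riemann Hypothesis was released in November 2026 by Alp\"oge, working with Claude~\cite{alpoge} (see~\cite{banks} for an exposition). One may therefore ask whether these three properties, together with the Gaussian law~(\ref{eq-clt}), force density. We show that they do not.

Write $\Gamma_{\Rr}(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_{\Cc}(s)=2(2\pi)^{-s}\Gamma(s)$, and let
$$
\Sigma_\eps=\{z\in\Cc\,\mid\, \eps<|z|<1/\eps,\ |\arg z|<\pi/2-\eps\}.
$$
These sets exhaust the half-plane $\Reel z>0$ as $\eps\to0$.

\begin{theorem}\label{th-main}
Let $0<\eps\leq 1/100$. For every sufficiently large integer $d$, there is an Euler product with real coefficients
$$
F(s)=\sum_{n\geq1}a(n)n^{-s}=\prod_p\prod_{j=1}^{2d+1}(1-\alpha_{j,p}p^{-s})^{-1},\qquad |\alpha_{j,p}|=1,
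$$
with the following properties.
\par
\emph{(1)} The function $\Lambda(s)=s(s-1)\Gamma_{\Rr}(s)\Gamma_{\Cc}(s+d)^dF(s)$ is entire of order $1$, satisfies $\Lambda(s)=\Lambda(1-s)$, and has all its zeros on the line $\Reel s=1/2$.
\par
\emph{(2)} We have $a(p)=1+O(p^{-1/2+\eps})$ and, for large $T$,
$$
\frac1T\int_T^{2T}|\log F(\demi+it)-\log\zeta(\demi+it)|^2dt\ll1.
$$
\par
\emph{(3)} There is no real $t$ such that $F(\demi+it)\in\Sigma_\eps$.
\end{theorem}

In particular, $F$ belongs to the Selberg class. Property (2) shows that the values are not omitted for lack of fluctuations: on large scales $\log F$ is distributed like $\log\zeta$. It is the finer predictions which fail.

\begin{corollary}\label{cor-main}
For $d$ large enough, the function $F$ may be taken to satisfy also the following.
\par
\emph{(1)} The limit theorem~\emph{(\ref{eq-clt})} holds with $F$ in place of $\zeta$.
\par
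\emph{(2)} We have
$$
\limsup_{T\to+\infty}\ \Reel\frac1T\int_0^Te^{i\Imag\log F(1/2+it)}dt\leq-\frac12.
$$
\par
\emph{(3)} For large $T$, the equation $F(s)=2$ has at most $\eps N_F(T)$ solutions with $\Reel s\geq1/2$ and $0<\Imag s\leq T$, where $N_F(T)$ counts the zeros of $\Lambda$ with $0<\Imag s\leq T$.
\end{corollary}

Under mod-Gaussian convergence, with any limiting function, the average in (2) would tend to $0$. In (3), Selberg's conjecture on $a$-points~\cite{selberg} predicts the proportion $1/4$.

We stress two points. First, Ramachandra's question for $\zeta$ itself is not settled here. What we prove is that an affirmative answer must use a property of $\zeta$ which $F$ does not share, such as having degree one. Second, we use the theorem of~\cite{alpoge}, in the form that every non-trivial zero of $\zeta(s)$ has real part $1/2$. A reader who prefers not to rely on so recent a result may read Theorem~\ref{th-main} and Corollary~\ref{cor-main} as conditional on the Riemann Hypothesis.

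The idea of the proof is as follows. The functional equation determines $\arg F(\demi+it)$ modulo $\pi$. If the zeros lie about half-way between consecutive Gram points, the curve stays essentially in the left half-plane, and additional zeros of even order do not change this. To follow the fluctuations of $\arg\zeta$, we must also delete some zeros, and each deletion sends the curve through the right half-plane. We use the concavity of $\log|\xi(\demi+it)|$ between zeros to arrange that every such passage occurs very near $0$ or very far from it. Finally, small displacements of the zeros produce an exact Euler product.

Several ingredients have precedents. Zeros have been prescribed by transferring a continuous density to the primes for Helson zeta functions, by Seip~\cite{seip} and by Bochkov and Romanov~\cite{br}. A related device for Beurling primes is due to Diamond, Montgomery and Vorhauer~\cite{dmv}. Those functions are not required to have a functional equation. Our iteration exploits oversampling, in the spirit of the Fourier interpolation theory of Kulikov, Nazarov and Sodin~\cite{kns}. Lagarias and Rodgers~\cite{lr} and Tao~\cite{tao} showed, at the level of point processes, that zeros confined to a lattice are compatible with the known correlation theorems. We make no claim of priority for the mere existence of exotic members of the Selberg class; our concern is the control of their values.

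Over finite fields, the answer is positive. In~\cite{kn}, central values of Dirichlet $L$-functions of $\Fp_p[X]$ are shown to be dense when $p$ varies. On the full critical line, we can fix both the field and the ramified place.

\begin{theorem}\label{th-ff}
Let $\Fp_q$ be any finite field. The values $L(\demi+it,\chi)$, where $t\in\Rr$ and $\chi$ runs over the non-trivial Dirichlet characters of $\Fp_q[X]$ modulo powers of $X$, are dense in $\Cc$.
\end{theorem}

\medskip
\textbf{Notation.} We write $s=\sigma+it$ and $\xi(s)=s(s-1)\Gamma_{\Rr}(s)\zeta(s)$, and $\nint{y}$ is the integer nearest to $y$. Logarithms on the critical line are limits from the right. At a jump, a function is given the mean of its one-sided limits. We fix $A=2/\eps$ and $\delta=\eps/\pi$, then a large integer $m$, and finally an integer $d$ which is large in terms of $\eps$ and $m$. Implied constants may depend on $\eps$, but they depend on $m$ or $d$ only when a subscript says so. We put
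$$
\br{t}=d+|t|,\qquad \ell=\ell(t)=\log\br{t}.
$$

\section{Euler products with prescribed argument}\label{sec-euler}

In this section we attach to a bounded function $w$ an Euler product whose argument on the critical line is $\pi w$, up to a smooth correction.

Let $\mathcal W$ be the set of odd functions $w:\Rr\to[-8,8]$ which are $C^1$ outside a closed discrete set. Fix a smooth function $\omega:\Rr\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$. Let $L(\tau)=A\lceil\ell(\tau)\rceil$. For $w\in\mathcal W$, define the real numbers
\begin{equation}\label{eq-bp}
b_p=\frac{i\log p}{\sqrt p}\int_{\Rr}w(\tau)\,\omega\Bigl(\frac{\log p}{L(\tau)}\Bigr)p^{i\tau}d\tau.
\end{equation}
The integrand vanishes unless $\br{\tau}<p^{1/A}$, so that
\begin{equation}\label{eq-bp-bound}
b_p\ll p^{-1/2+1/A}\log p,\qquad b_p=0\quad\text{for }p\leq d^A.
\end{equation}
In particular $|b_p|\leq1/10$, since $d$ is large. Put
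$$
P_b(X)=1-bX-bX^{2d-1}+X^{2d},\qquad
f(s)=-\sum_p\log P_{b_p}(p^{-s})=\sum_pb_pp^{-s}+g(s)
$$
for $\sigma>1$. When $-1<b<1$, all roots of $P_b$ lie on the unit circle, because $\cos d\varphi-b\cos(d-1)\varphi$ alternates in sign at the multiples of $\pi/d$. Thus $\zeta(s)e^{f(s)}$ is an Euler product of the shape required in Theorem~\ref{th-main}, with $a(p)=1+b_p$.

For $|b|\leq1/10$ and $|X|\leq4/5$, we have
\begin{equation}\label{eq-logp}
\log P_b(X)+bX\ll b^2|X|^2+|X|^{2d-1},\qquad
\partial_b(\log P_b(X)+bX)\ll|b||X|^2+|X|^{2d-1}.
\end{equation}
With~(\ref{eq-bp-bound}), this shows that $g$ is holomorphic and $O(1/d)$ for $\sigma>2/5$.

To continue the sum over primes, let $\Theta(v)=\sum_{p\leq v}\log p$ and
$$
\Omega(z)=\int_1^2\omega'(v)e^{-vz}dv,\qquad
E_L(z)=\int_1^{\infty}\omega\Bigl(\frac{\log v}{L}\Bigr)v^{-1-z}\,d(\Theta(v)-v).
$$
The function $\Omega$ is entire, decays faster than any power of $|z|$ in $\Reel z\geq0$, and satisfies $\Omega(0)=1$. The functions
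$$
\lambda(r)=\Reel\Omega(ir),\qquad \kappa(r)=-\frac1\pi\Reel\frac{\Omega(ir)}{ir}
$$
are even Schwartz functions on $\Rr$. Proposition~\ref{pr-app} in the Appendix gives
\begin{equation}\label{eq-e}
E^{(j)}_{L(\tau)}(z-i\tau)\ll\br{\tau}^{-4}\ell(t)^{1/4}
\qquad(\Reel z\geq0,\ \Imag z=t,\ 0\leq j\leq3).
\end{equation}
We define
\begin{align*}
Kw(t)&=\int_{\Rr}w(\tau)L(\tau)\kappa\bigl(L(\tau)(t-\tau)\bigr)d\tau,\\
Rw(t)&=\frac1\pi\int_{\Rr}w(\tau)E_{L(\tau)}(i(t-\tau))d\tau+\frac{g(\demi+it)}{i\pi}.
\end{align*}
Both $Kw$ and $\Reel Rw$ are odd. The first is a local average of $w$ on the scale $1/\ell$. The map $R$ is not quite linear, because of $g$.

We will measure the local averages of a bounded function $v$ by
$$
\|v\|_a=\sup_{\tau\in\Rr}\ \sup_{0\leq h\leq1/\ell(\tau)}\frac{\ell(\tau)}{\br{\tau}^a}\Bigl|\int_\tau^{\tau+h}v\Bigr|,\qquad a\in\{0,1\}.
$$

\begin{lemma}\label{lm-op}
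Let $0\leq j\leq2$ and $a\in\{0,1\}$. For $v$ bounded and measurable and $w,w^*\in\mathcal W$, we have
$$
(Kv)^{(j)}(t)\ll\ell^j\br{t}^a\|v\|_a,\qquad
(Rw)^{(j)}(t)\ll\frac{\ell^{1/4}}{d},\qquad
(Rw-Rw^*)^{(j)}(t)\ll\frac{\ell^{1/4}}{d}\|w-w^*\|_1.
$$
\end{lemma}

\begin{proof}
Cut $\Rr$ into intervals of length about $1/(3\ell)$, and cut again at the jumps of $L$. Integrating by parts on each piece, we get
\begin{equation}\label{eq-parts}
\int_{\Rr}v\varphi\ll\|v\|_a\int_{\Rr}\br{\tau}^a\varphi^\sharp(\tau)d\tau
\end{equation}
for any $\varphi$ which is $C^1$ between the jumps of $L$. Here $\varphi^\sharp(\tau)$ is the supremum of $|\varphi|+|\varphi'|/\ell$ within distance $1/\ell(\tau)$ of $\tau$.

For the kernel of $(Kv)^{(j)}$ we have $\varphi^\sharp(\tau)\ll\ell(\tau)^{j+1}(1+\ell(\tau)|t-\tau|)^{-10}$. The range $|t-\tau|\leq1$ contributes $O(\ell(t)^j\br{t}^a)$ to the last integral in~(\ref{eq-parts}), and the rest contributes $O(\br{t}^a)$. This proves the first estimate.

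For the integral in the definition of $R$, the other two estimates follow from~(\ref{eq-e}) and~(\ref{eq-parts}). Applying~(\ref{eq-parts}) to~(\ref{eq-bp}) gives
$$
b_p-b_p^*\ll p^{-1/2+2/A}(\log p)^2\|w-w^*\|_1.
$$
By~(\ref{eq-bp-bound}) and~(\ref{eq-logp}), it follows that $g-g^*\ll\|w-w^*\|_1/d$ for $\sigma>2/5$. Cauchy's inequalities give the same bounds for the derivatives of $g$ and $g-g^*$ on the critical line.
\end{proof}

\begin{proposition}\label{pr-f}
Let $w\in\mathcal W$. The function $f$ extends holomorphically to $\sigma>1/2$, where
\begin{equation}\label{eq-growth}
\Imag f(s)\ll\ell^{1/4},\qquad f(s)\ll\ell^{1/4}+\log\Bigl(2+\frac1{\sigma-1/2}\Bigr).
\end{equation}
It extends continuously to each point $\demi+it$ such that $w$ is $C^1$ near $t$, and there
\begin{align}
\Imag f(\demi+it)&=\pi\bigl(w(t)-Kw(t)+\Reel Rw(t)\bigr),\label{eq-im}\\
\Reel f(\demi+it)&=\pv\int_{\Rr}w(\tau)\frac{\lambda(L(\tau)(t-\tau))}{t-\tau}d\tau-\pi\Imag Rw(t).\label{eq-re}
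\end{align}
Moreover $\int_T^{2T}|f(\demi+it)|^2dt\ll T$ for large $T$.
\end{proposition}

\begin{proof}
We have $\int_1^\infty\omega(L^{-1}\log v)v^{-1-z}dv=\Omega(Lz)/z$ for $\Reel z>0$. Inserting~(\ref{eq-bp}) in the definition of $f$ therefore gives, for $\Reel z>1/2$,
$$
f(\demi+z)=i\int_{\Rr}w(\tau)\frac{\Omega(L(\tau)(z-i\tau))}{z-i\tau}d\tau
+i\int_{\Rr}w(\tau)E_{L(\tau)}(z-i\tau)d\tau+g(\demi+z).
$$
The right-hand side is holomorphic for $\Reel z>0$. Its last two terms are continuous and $O(\ell^{1/4})$ for $\Reel z\geq0$, by~(\ref{eq-e}).

The kernel in the first term is $(z-i\tau)^{-1}+O(L)$ when $L|z-i\tau|\leq1$, and is $O(L(1+L|t-\tau|)^{-2})$ otherwise. Since $\Reel(z-i\tau)^{-1}$ is positive with integral $\pi$, we obtain~(\ref{eq-growth}). The Sokhotski--Plemelj formula gives the continuous extension, together with~(\ref{eq-im}) and~(\ref{eq-re}).

For the mean square, note that $w$, $Kw$ and $g$ are bounded. In the integral in~(\ref{eq-re}), the range $\tau\notin[T/2,3T]$ contributes $O(1)$. On $[T/2,3T]$, the function $L$ takes $O(1)$ values. For each of them, convolution with $\pv\lambda(Lr)/r$ is a Fourier multiplier of modulus at most $\pi$. Hence this integral has bounded mean square.

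It remains to treat the integral in $Rw$. Split the integral defining $E_L$ at $X=(\log T)^{10}$. By Proposition~\ref{pr-app}, the range $v>X$ contributes
$$
\ll\int_{\Rr}e^{-L(\tau)/40}X^{-1/40}\log^{1/4}(2+|t-\tau|)\,d\tau\ll1.
$$
The range $v\leq X$ occurs only if $\br{\tau}\leq X^{1/A}$. There the measure $dv$ contributes $O(X^{1/A}/T)$, by integration by parts, and $d\Theta$ contributes $(i\pi)^{-1}\sum_{p\leq X}b_pp^{-1/2-it}$. This Dirichlet polynomial has mean square $\ll\sum b_p^2/p\ll1$.
\end{proof}

\section{Configurations of zeros and omitted values}\label{sec-zeros}

We now choose $w$. We first describe a family of candidates for the zeros of $F$, and then find a member of this family which is compatible with~(\ref{eq-im}).

\subsection{The configurations}\label{ssec-config}

Consider the odd functions
$$
\theta(t)=\Imag\log\Gamma_{\Rr}(\demi+it),\qquad
\vartheta(t)=\Imag\log\Gamma_{\Cc}(\demi+d+it),\qquad
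x(t)=\frac{\theta(t)+d\,\vartheta(t)}{\pi}.
$$
Stirling's formula gives $\theta'\ll\ell$, $\theta''\ll1$, $\vartheta'=\ell+O(1)$ and $\vartheta''\ll1/d$. Let $N(t)$ be the counting function of the zeros of $\xi$, extended to an odd function.

A pair of $C^2$ functions $u:\Rr\to\Rr$ and $\rho:\Rr\to\Cc$ is called \emph{admissible} if $u$ and $\Reel\rho$ are odd and
$$
|u^{(j)}|\leq\delta\ell^j\quad(0\leq j\leq2),\qquad |\rho'|\leq\ell,\qquad|\rho''|\leq\ell.
$$
Given such a pair, put
$$
y=x+u,\qquad B=N+m\vartheta,\qquad C=\frac{\theta}{\pi}+m\vartheta-\Reel\rho.
$$
These functions are odd and strictly increasing, and
\begin{equation}\label{eq-der}
y'\asymp x'\asymp d\ell,\qquad y''\ll\ell^2,\qquad C'\asymp m\ell,\qquad C''\ll\ell.
\end{equation}
We start from simple points at the solutions of $y(t)\in\Zz+\demi$; their counting function is $\nint{y}$. We add points so as to follow $B$, and delete points so as to follow $C$. We describe this for $t>0$, and extend by symmetry.

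\smallskip
\emph{Added points.} Let $B^{-1}(v)=\inf\{t\geq0\mid B(t)\geq v\}$. For each $k\geq1$, add a point of multiplicity $4$ at
$$
\beta_k=\frac14\int_{4k-4}^{4k}B^{-1}(v)dv.
$$
Let $U$ be the odd counting function of the added points. The intervals $[B^{-1}(4k-4),B^{-1}(4k)]$ cover $[0,+\infty)$, have disjoint interiors, and have length $O(1/(m\ell))$. In the interior of the $k$-th one we have $U-B=4\cdot\mathbf 1_{t>\beta_k}-(B-4k+4)$, and this has integral $0$ by the choice of $\beta_k$. Hence
\begin{equation}\label{eq-ub}
|U-B|\leq4,\qquad\|U-B\|_0\ll1/m.
\end{equation}

\smallskip
\emph{Deleted points.} For each $j\geq1$, we delete four points from the interval
$$
Z_j=\{t\,\mid\,|C(t)-(4j-2)|\leq1/m\},
$$
which has length $\asymp1/(m^2\ell)$. If $Z_j$ contains some $\beta_k$, we delete the first such quadruple point.

Suppose that it contains none. Then $Z_j$ contains at most $7$ ordinates of zeros of $\xi$, for otherwise $B^{-1}$ would map a whole interval $[4k-4,4k]$ into $Z_j$. We may thus choose an open interval $I_j\subset Z_j$ of length $|Z_j|/8$ which contains no ordinate. With $t_j=\min Z_j$, let
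$$
V_j(t)=\log|\xi(\demi+it)|-\log\bigl((\tfrac14+t_j^2)|\Gamma_{\Rr}(\demi+it_j)|\bigr)-\pi\Imag\rho(t_j).
$$
On $I_j$ we have
\begin{equation}\label{eq-v}
V_j(t)=\log|\zeta(\demi+it)|-\pi\Imag\rho(t)+O(1).
\end{equation}
By the Riemann Hypothesis, $\xi(\demi+it)=\xi(\demi)\prod_{\gamma>0}(1-t^2/\gamma^2)$ with all $\gamma$ real. So $V_j$ is concave on $I_j$, and the set where $V_j>-3\log d$ is an interval. Consequently, the middle third of $I_j$ contains an interval $J_j$ of length at least $|I_j|/9$ of one of two types:
$$
\text{(high)}\quad V_j>-3\log d\ \text{ on }J_j,\qquad\qquad
\text{(low)}\quad V_j\leq-3\log d\ \text{ on }J_j.
$$
The interval $x(J_j)$ has length $\asymp d/m^2$. Choose integers $n<n'$ with $[n-1,n'+1]\subset x(J_j)$ and
$$
n'=n+2\quad\text{in the high case},\qquad n'-n\geq\demi|x(J_j)|\quad\text{in the low case}.
$$
We delete the four simple points where $y=n\pm\demi$ or $y=n'\pm\demi$. They lie in $J_j$. The two intervals defined by $|y-n|<\demi$ and $|y-n'|<\demi$ will be called \emph{windows}.

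We fix once and for all a rule which selects $I_j$, $J_j$, $n$ and $n'$ in terms of $Z_j$ and $\rho(t_j)$ only. In particular, these choices do not depend on $u$.

\smallskip
Let $D$ be the odd counting function of the deleted points. The final configuration has the non-decreasing counting function $M=\nint{y}+U-D$. We define
$$
w=W(u,\rho)=(\nint{y}-y)+(U-B)+(C-D),
$$
so that
\begin{equation}\label{eq-m}
M=N+\frac{d\,\vartheta}{\pi}+w+u+\Reel\rho.
\end{equation}

\begin{lemma}\label{lm-w}
\emph{(1)} If $(u,\rho)$ is admissible, then $W(u,\rho)\in\mathcal W$ and $\|W(u,\rho)\|_0\ll1/m$.
\par
\emph{(2)} Let $(u,\rho)$ and $(u^*,\rho^*)$ be admissible, and let $T\geq2$. Suppose that on $[-T,T]$ we have $\rho=\rho^*$ and $|(u-u^*)^{(j)}|\leq\eta\ell^j\br{t}$ for $0\leq j\leq2$. Then
$$
\|W(u,\rho)-W(u^*,\rho^*)\|_1\ll\frac{m\eta}{d}+\frac1T.
$$
\end{lemma}

\begin{proof}
(1) We have $|C-D|\leq2+1/m$, hence $|w|\leq8$. Let $I=[\tau,\tau+h]$ with $h\leq1/\ell(\tau)$, and let $\Psi$ be a periodic primitive of $Y\mapsto\nint{Y}-Y$. Then
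\begin{equation}\label{eq-saw}
\int_I(\nint{y}-y)dt=\Bigl[\frac{\Psi(y)}{y'}\Bigr]_\tau^{\tau+h}+\int_I\frac{\Psi(y)y''}{y'^2}dt,
\end{equation}
which is $O(1/(d\ell))$ by~(\ref{eq-der}). In the same way, the integral of $C-4\nint{C/4}$ over $I$ is $O(1/(m\ell))$. Now $D=4\nint{C/4}$ outside the intervals $\pm Z_j$. Only $O(m)$ of these meet $I$, and their total length is $O(1/(m\ell))$. Together with~(\ref{eq-ub}), this proves (1).

(2) If $I$ is not contained in $[1-T,T-1]$, then $\br{\tau}\geq T$, and the bound $|w-w^*|\leq16$ suffices. Otherwise $U$, $B$ and $C$ are the same on $I$ for both pairs. So are the intervals $\pm Z_j$ meeting $I$, and the choices made in them.

When $u$ is replaced by $u^*$, each of the $O(m)$ deleted points in these intervals moves by $O(\eta\br{\tau}/(d\ell))$. Therefore
$$
\int_I|D-D^*|\ll\frac{m\eta\br{\tau}}{d\ell}.
$$
Since $\Psi$ is bounded and Lipschitz, the right-hand side of~(\ref{eq-saw}) changes by $O(\eta\br{\tau}/(d\ell))$. The result follows.
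\end{proof}

\subsection{The compatibility equation}

Comparing~(\ref{eq-im}) with~(\ref{eq-m}) leads to the equation below. The function $W(u,\rho)$ depends discontinuously on $\rho$, so we use an iteration in which $\rho$ is changed only finitely many times on each bounded interval.

\begin{proposition}\label{pr-fixed}
There is an admissible pair $(u,\rho)$ such that $w=W(u,\rho)$ satisfies
\begin{equation}\label{eq-fixed}
u+\Reel\rho=-Kw+\Reel Rw,\qquad |Rw-\rho|\leq1.
\end{equation}
\end{proposition}

\begin{proof}
Fix an even smooth function $\phi:\Rr\to[0,1]$ which is $0$ for $|t|\leq1$ and $1$ for $|t|\geq2$, and let $\phi_k(t)=\phi(2^{-k}t)$. Starting from $u_0=\rho_0=0$, put
\begin{gather*}
w_k=W(u_k,\rho_k),\qquad\Delta_0=Rw_0,\qquad\Delta_k=Rw_k-Rw_{k-1}\quad(k\geq1),\\
\rho_{k+1}=\sum_{r=0}^k\phi_r\Delta_r,\qquad
u_{k+1}=-Kw_k+\Reel(Rw_k-\rho_{k+1}).
\end{gather*}
We show by induction that all these pairs are admissible and that
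\begin{equation}\label{eq-ind}
\|w_k-w_{k-1}\|_1\leq c_02^{-k}\qquad(k\geq1),
\end{equation}
where $c_0\geq1$ depends only on $\eps$.

Assume this up to the index $k\geq0$. By Lemma~\ref{lm-op}, we have $\Delta_r^{(j)}\ll c_02^{-r}\ell^{1/4}/d$ for $r\leq k$ and $j\leq2$. Hence $\rho_{k+1}^{(j)}\ll c_0\ell^{1/4}/d$. Next, $Rw_k-\rho_{k+1}=\sum_{r\leq k}(1-\phi_r)\Delta_r$, and the $r$-th term is supported in $|t|\leq2^{r+1}$. Thus
\begin{equation}\label{eq-small}
(Rw_k-\rho_{k+1})^{(j)}\ll\frac{c_0}{d}\sum_{r\geq0}2^{-r}(r+\log d)^{1/4}\ll\frac{c_0}{\sqrt d}.
\end{equation}
Lemmas~\ref{lm-op} and~\ref{lm-w} also give $(Kw_k)^{(j)}\ll\ell^j/m$. So $(u_{k+1},\rho_{k+1})$ is admissible if $m$ and $d$ are large enough, independently of $k$.

If $k=0$, the next case of~(\ref{eq-ind}) follows from $\|w_1-w_0\|_1\leq16/d$. If $k\geq1$, then on $[-2^k,2^k]$ we have
\begin{equation}\label{eq-diff}
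\rho_{k+1}=\rho_k,\qquad u_{k+1}-u_k=-K(w_k-w_{k-1})+\Reel\Delta_k.
\end{equation}
By Lemma~\ref{lm-op}, we may apply Lemma~\ref{lm-w}~(2) with $T=2^k$ and $\eta\ll c_02^{-k}$. This gives
$$
\|w_{k+1}-w_k\|_1\leq c_1\Bigl(\frac{mc_0}{d}+1\Bigr)2^{-k},
$$
where $c_1\geq1$ depends only on $\eps$. Taking $c_0=4c_1$ and $d\geq4c_1m$ completes the induction.

By~(\ref{eq-diff}), on each bounded interval the sequence $\rho_k$ is eventually constant and $u_k$ converges in $C^2$. The limit $(u,\rho)$ is admissible. With $w=W(u,\rho)$, Lemma~\ref{lm-w}~(2) gives $\limsup\|w_k-w\|_1\ll1/T$ for every $T$, so $\|w_k-w\|_1\to0$. By Lemma~\ref{lm-op}, we have $Kw_k\to Kw$ and $Rw_k\to Rw$ pointwise. Passing to the limit in the definition of $u_{k+1}$ and in~(\ref{eq-small}) proves~(\ref{eq-fixed}).
\end{proof}

\subsection{The function and its values}

We take $w$ from Proposition~\ref{pr-fixed}, form $f$ as in Section~\ref{sec-euler}, and let $F=\zeta e^f$.

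\begin{proof}[Proof of Theorem~\ref{th-main}]
The shape of the Euler product and property (2) were established in Section~\ref{sec-euler}.

We turn to (1). By the Riemann Hypothesis, $\Lambda(s)=\xi(s)\Gamma_{\Cc}(s+d)^de^{f(s)}$ has a holomorphic logarithm in $\sigma>1/2$ which is real on the real axis. The boundary values of $\Imag\log\xi$ are $\pi N(t)$. From~(\ref{eq-im}), (\ref{eq-m}) and~(\ref{eq-fixed}) we get
\begin{equation}\label{eq-arg}
\Imag\log\Lambda(\demi+it)=\pi M(t)\in\pi\Zz
\end{equation}
for $t$ outside a closed discrete set.

Let $s_0=\demi+it_0$ be any point of the line, and let $\mu\geq0$ be the jump of $M$ at $t_0$, which is an integer. By~(\ref{eq-growth}), the imaginary part of $\log\Lambda(s)-\mu\log(s-s_0)$ is bounded on a small half-disc to the right of $s_0$. By~(\ref{eq-arg}), it has a constant boundary value on the diameter, except possibly at $s_0$. The reflection principle, and the removability of isolated singularities of bounded harmonic functions, show that $\log\Lambda(s)-\mu\log(s-s_0)$ extends holomorphically near $s_0$.

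Thus $\Lambda$ continues across the critical line, on which it is real. It is therefore entire, with $\Lambda(s)=\overline{\Lambda(1-\bar s)}=\Lambda(1-s)$, and it has no zeros off the line. By~(\ref{eq-growth}) and this symmetry,
$$
\log|\Lambda(s)|\leq O_d\bigl((2+|s|)\log(2+|s|)\bigr)+O\bigl(\log(2+|\sigma-\demi|^{-1})\bigr).
$$
The last term has bounded averages over unit discs, and $\log|\Lambda|$ is subharmonic, so $\Lambda$ has order at most $1$. Its growth on the real axis shows that the order is $1$.

We now prove (3). Since $\Sigma_\eps$ is open, we may ignore a discrete set of values of $t$. As $s(s-1)<0$ on the critical line, (\ref{eq-arg}) gives
\begin{equation}\label{eq-sign}
\frac{F(\demi+it)}{|F(\demi+it)|}=-e^{i\pi(M-x)}=-(-1)^{D}e^{i\pi(\nint{y}-y+u)}.
\end{equation}
Outside the windows, $D$ is even. The argument of $-F(\demi+it)$ is then at most $\pi/2+\pi\delta=\pi/2+\eps$ in absolute value, so that $F(\demi+it)\notin\Sigma_\eps$.

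By symmetry, it remains to consider $t>0$ in a window. Then $t$ lies in the middle third of some $I_j$. In the integral in~(\ref{eq-re}), the range $\tau\notin I_j$ contributes $O_m(1)$, and on $I_j$ the kernel is $(t-\tau)^{-1}+O(\ell)$.

Let $\mathcal Y=\{n\pm\demi,n'\pm\demi\}$, and let $\nu(Y)$ be the number of elements of $\mathcal Y$ less than $Y$. Since $U$ and $N$ are constant on $I_j$, the function $w$ differs there from $\nint{y}-y-\nu(y)$ by a bounded function with derivative $O(m\ell)$. This difference contributes $O_m(1)$. Moreover, (\ref{eq-der}) gives
$$
\frac1{t-\tau}=\frac{y'(\tau)}{y(t)-y(\tau)}+O(\ell)\qquad(\tau\in I_j).
$$
Writing $y(I_j)=(Y_1,Y_2)$ and $y=y(t)$, we find that the integral in~(\ref{eq-re}) equals
$$
\pv\int_{Y_1}^{Y_2}\frac{\nint{Y}-Y-\nu(Y)}{y-Y}dY+O_m(1),
$$
where $y-Y_1\asymp_m d$ and $Y_2-y\asymp_m d$. The conjugate function of $\nint{Y}-Y$ is given by
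$$
\pv\int_{\Rr}\frac{\nint{Y}-Y}{y-Y}dY=\log|2\cos\pi y|,
$$
and the part of this integral outside $(Y_1,Y_2)$ is $O(1)$, by integration by parts. Each $z\in\mathcal Y$ contributes
$$
-\pv\int_z^{Y_2}\frac{dY}{y-Y}=\log\frac{Y_2-y}{|y-z|}.
$$
Using~(\ref{eq-v}) and $|Rw-\rho|\leq1$, we conclude that
$$
\log|F(\demi+it)|=V_j(t)+\log|\cos\pi y|+\sum_{z\in\mathcal Y}\log\frac{d}{|y-z|}+O_m(1).
$$
The cosine and the two endpoints $z$ of the window containing $t$ together contribute $2\log d+O(1)$. The other two elements of $\mathcal Y$ contribute $2\log d+O(1)$ in the high case, and $O_m(1)$ in the low case. Therefore
$$
|F(\demi+it)|\gg_md\quad\text{in the high case},\qquad
|F(\demi+it)|\ll_m\frac1d\quad\text{in the low case}.
$$
For $d$ large, both bounds exclude $\Sigma_\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Part (1) follows from Selberg's theorem and Theorem~\ref{th-main}~(2).

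For (2), the windows have length $O(1/(d\ell))$, and there are $O(m\ell)$ of them in a unit interval. So they have upper density $O(m/d)$. Integrating by parts as in~(\ref{eq-saw}), the average of $\cos\pi(\nint{y}-y)$ over $[0,T]$ is $2/\pi+O(1/d)$ for large $T$. By~(\ref{eq-sign}), the upper limit in question is at most $-2/\pi+\eps+O(m/d)$, which is less than $-1/2$.

For (3), there is no solution on the critical line, since $2\in\Sigma_\eps$. Apply the argument principle to $F-2$ on the rectangle $[1/2,\sigma_0]\times[1,T]$ with $\sigma_0$ large, moving the horizontal sides slightly if they meet a solution. The right side contributes $O(1)$. By the Phragm\'en--Lindel\"of principle, $F$ has polynomial growth in vertical strips, so the horizontal sides contribute $O_d(\log T)$ by Jensen's formula, as in~\cite[9.4]{titchmarsh}.

On the left side, (\ref{eq-sign}) shows that $F$ is real and positive exactly once in each window, at the point where $x$ is an integer, and nowhere else. Between two such points, $F-2$ avoids the positive real axis, so its argument changes by at most $2\pi$. The number of solutions is thus $O(mT\log T)$ for large $T$, whereas $N_F(T)\gg dT\log T$.
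\end{proof}

\begin{remark}
The function $F$ is not compatible with Selberg's orthonormality conjecture~\cite{selberg}. Indeed, that conjecture and the estimate for $a(p)$ would make $F$ primitive, and then equal to $\zeta$. We do not suggest that density fails for any automorphic $L$-function over a number field. Note also that the error $O(p^{-1/2+\eps})$ lies just outside the range of the strong multiplicity one theorems in~\cite{fprs}, which concern differences of size $O(p^{-1/2})$.
\end{remark}

\section{Values of $L$-functions over a fixed finite field}\label{sec-ff}

The proof of Theorem~\ref{th-ff} uses the classical evaluation of the $L$-functions of Hermitian exponential sums.

\begin{proof}[Proof of Theorem~\ref{th-ff}]
Let $\psi$ be the canonical additive character of $\Fp_q$, and let $n\geq2$ be prime to $q$. For a monic polynomial $h$ with roots $\alpha_j$, put $\psi_n(h)=\psi(\sum\alpha_j^n)$. By Newton's formulas, this multiplicative function depends only on the $n$ coefficients which follow the leading one. Reversing the order of the coefficients turns it into a non-trivial Dirichlet character $\chi_n$ modulo $X^{n+1}$, trivial on $\Fp_q^\times$, with
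$$
L(s,\chi_n)=(1-q^{-s})\exp\Bigl(\sum_{r\geq1}\frac{q^{-rs}}{r}\sum_{\alpha\in\Fp_{q^r}}\psi(\mathrm{Tr}\,\alpha^n)\Bigr).
$$
Expand the inner sums in Gauss sums. By the Hasse--Davenport relation~\cite[Th.~5.14]{ln}, the exponential is a product over the orbits of multiplication by $q$ on the non-zero elements of $\Zz/n\Zz$. An orbit of length $r$, made of elements of order $e$, gives a factor $1+Gq^{-rs}$, where $G$ is the Gauss sum of a character of order $e$ of $\Fp_{q^r}^\times$.

Write $z=q^{1/2-s}$ and $H(z)=L(s,\chi_{q+1})$. This polynomial has $q$ zeros on the unit circle. Take $n=q^k+1$, with $k$ an odd prime. The orbits with $e\mid q+1$, together with the factor $1-q^{-s}$, give $H(z)$. The other $q^k-q$ elements lie in orbits of length $2k$.

For these orbits, Stickelberger's theorem~\cite[Th.~5.16]{ln} states that $G=-q^k$ if $e$ is even and $n/e$ is odd, and that $G=q^k$ otherwise. For even $q$, only the plus sign occurs. For odd $q$, the sign is given by the parity of the element of $\Zz/n\Zz$, and both signs occur equally often because $n/(q+1)$ is odd. Hence
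$$
L(s,\chi_{q^k+1})=H(z)(1-Z)^{M_k},\qquad
(Z,M_k)=\begin{cases}
\bigl(z^{4k},\ (q^k-q)/(4k)\bigr)&\text{for $q$ odd},\\
\bigl(-z^{2k},\ (q^k-q)/(2k)\bigr)&\text{for $q$ even}.
\end{cases}
$$
Restrict $k$ to an infinite set on which $c=e^{-i\pi M_k/3}$ is constant. Given $z_0$ on the unit circle and $v\in\Rr$, we can find $z$ on the unit circle with $z=z_0+O(1/k)$ and $Z=\exp(i\pi/3+2iv/M_k)$. At $\varphi=\pi/3$, the function $1-e^{i\varphi}$ has value $e^{-i\pi/3}$ and logarithmic derivative $(\sqrt3+i)/2$. Letting $k\to+\infty$, we see that the closure of our set of values contains all the numbers
$$
c\,H(z_0)\,e^{(\sqrt3+i)v},\qquad|z_0|=1,\ v\in\Rr.
$$
When $H(z_0)\neq0$, they form a full level curve of the function $\arg-\frac1{\sqrt3}\log|\cdot|$ from $\Cc^\times$ to $\Rr/2\pi\Zz$. As $z_0$ tends along the circle to a zero of $H$, a continuous argument of $H(z_0)$ stays bounded, while $\log|H(z_0)|\to-\infty$. Every level therefore occurs, and the closure is $\Cc$.
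\end{proof}

\begin{remark}
These characters are very special, and the argument gives no information on the proportion of characters whose values lie in a given disc.
\end{remark}

\section*{Appendix: estimates for sums over primes}

We prove here the bound used in Section~\ref{sec-euler}. Its important feature is the small power of the logarithm. Since $e^{-L(\tau)/20}\leq\br{\tau}^{-5}$, the case $X=1$ implies~(\ref{eq-e}).

\begin{proposition}\label{pr-app}
For $L\geq1$, $X\geq1$, $0\leq j\leq3$ and $\Reel z\geq0$, we have
$$
\int_X^\infty\omega\Bigl(\frac{\log v}{L}\Bigr)(\log v)^jv^{-1-z}\,d(\Theta(v)-v)
\ll\max(e^L,X)^{-1/20}\log^{1/4}(2+|\Imag z|),
$$
and the integral converges locally uniformly in $z$.
\end{proposition}

\begin{proof}
Let $r=\Imag z$ and
$$
S(v)=\sum_{p\leq v}p^{-ir}\log p-\int_1^vh^{-ir}dh.
$$
The Riemann Hypothesis gives the standard bound $S(v)\ll v^{1/2}\log^2(v(2+|r|))$ for $v\geq2$. It follows from the truncated explicit formula for $\zeta(s+ir)$, since the sum of $(1+|\gamma-r|)^{-1}$ over the ordinates with $|\gamma-r|\leq v$ is $O(\log^2(v(2+|r|)))$; compare~\cite[Th.~5.15]{ik}. We also have $S(v)\ll v$. The geometric mean of these bounds, with weights $1/8$ and $7/8$, is
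$$
S(v)\ll v^{15/16}\log^{1/4}(v(2+|r|)).
$$
The function $\omega(L^{-1}\log v)(\log v)^jv^{-1-\Reel z}$ vanishes for $v\leq e^L$. It is $O(v^{-1}\log^3v)$ and its derivative is $O(v^{-2}\log^3v)$, uniformly for $\Reel z\geq0$. Integration by parts against $dS(v)$ gives both assertions.
\end{proof}

\end{document}
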